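\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathrm H}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newtheorem{thm}{Theorem}
\newtheorem*{mthm}{Main~Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\begin{document}

\title[Licci subschemes of hypersurfaces]{A Noether--Lefschetz theorem
for licci subschemes of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a licci subscheme of a smooth hypersurface $X$, of
dimension more than half that of $X$, is the intersection of $X$ with a
subscheme of projective space. The same holds in the middle dimension
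when $X$ is very general and is not a quadric or a cubic surface. We
obtain partial results in all smaller positive dimensions.
\end{abstract}
\maketitle

\section{Introduction}
Let $X\subset\PP^{n+1}$ be a smooth complex hypersurface of degree $d$
with equation $f$. We say that an arithmetically Cohen--Macaulay (ACM)
subscheme $Z\subset X$ {\it extends} if its homogeneous ideal is
$I_Y+(f)$ for an ACM subscheme $Y\subset\PP^{n+1}$ of dimension
$\dim Z+1$. For divisors, extension is governed by the theorems of
Grothendieck--Lefschetz and Noether--Lefschetz. Griffiths and Harris
\cite{GH} asked for an analogue in higher codimension. Voisin
\cite{Voisin} showed that there is none for arbitrary curves on
threefolds, and there are ACM counterexamples of codimension two in
higher dimensions as well \cite{codim2}. The problem is therefore to
find the subschemes for which a Noether--Lefschetz theorem does hold.

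We study this problem for {\it licci} subschemes, those in the linkage
class of a complete intersection in $\PP^{n+1}$. Thus there is a chain
of homogeneous ideals $I_0,\dots,I_s=I_Z$ of height $c$, and there are
homogeneous regular sequences $\alpha_j=(\alpha_{j1},\dots,\alpha_{jc})$,
such that $\alpha_0$ generates $I_0$ and $\alpha_j$ links $I_{j-1}$ to
$I_j$ for $j\geq1$. We call the chain {\it descending of degree $<d$} if
$$d>\deg\alpha_{si}\geq\deg\alpha_{s-1,i}\geq\dots\geq\deg\alpha_{0i}
\qquad\mbox{for all }i.$$
Apart from the bound $d$, these are the sequentially bounded chains of
\cite{Chong}. We call $X$ {\it very general} if the coefficients of $f$
are algebraically independent over $\mathbb Q$.

\begin{mthm}
Let $Z\subset X$ be a licci subscheme of dimension $m\geq1$, and let
$c=n+1-m$ be its codimension in $\PP^{n+1}$.
\begin{enumerate}
\item If $2m>n$, then $Z$ extends.
\item If $2m=n$, $X$ is very general and $md\geq 2c$, then $Z$ extends.
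\item If $2m<n$, $X$ is very general and $md\geq 2c$, then $Z$ has no
descending chain of degree $<d$.
\end{enumerate}
\end{mthm}

There is no restriction on the degree or the singularities of $Z$. In
(2), the inequality says $d\geq4$ for surfaces and $d\geq3$ otherwise.
It is sharp, because of the linear spaces on quadrics and on cubic
surfaces. For curves the inequality in (3) says $d\geq2n$, and this is
sharp because of lines. In (1) and (2), $Z$ is rationally equivalent to
a multiple of a linear section of $X$. So (1) verifies, for licci
cycles on hypersurfaces, the weak Lefschetz conjecture for Chow groups
(see \cite{Hartshorne,Nori}).

Complete intersections on general hypersurfaces were studied by Szab\'o
\cite{Szabo}. Arithmetically Gorenstein subschemes with $c=3$ are licci
and correspond to rank two ACM bundles. That they extend was proved by
H.~Kleppe \cite{Kleppe} for $n\geq5$, and for general $X$ by Mohan
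Kumar, Rao and Ravindra when $n=4$, $d\geq3$ \cite{Helvetici} and when
$n=3$, $d\geq6$ \cite{threefold}. Parts (1) and (2) carry the first two
of these statements over to all licci subschemes, in every codimension.
A recent generalization in another direction, to bundles of small
regularity, is due to Lopez, Ravindra and Raychaudhury \cite{LRR}.

Below the middle dimension our answer is incomplete: we do not know
whether every licci $Z$ extends under the hypotheses of (3). For
threefolds we obtain the following. A link of $Z$ is {\it minimal} if
the linking forms have the least possible degrees.

\begin{cor}\label{curves}
Let $X\subset\PP^4$ be very general of degree $d\geq6$. Let $Z\subset X$
be an ACM curve such that every sequence of minimal links starting from
$Z$ reaches a complete intersection. Then $Z$ extends.
\end{cor}

Not every licci ideal has this property \cite{HMNU}. On the other hand,
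when $2m\geq n$ the proof applies to other linkage classes.

\begin{thm}\label{classes}
Let $Z_0\subset\PP^{n+1}$ be an ACM local complete intersection of
dimension $m\geq1$, with $2m\geq n$. There is an integer $d_0$ such that
(1) and (2) hold for all $d\geq d_0$ and all $Z$ in the linkage class of
$Z_0$.
\end{thm}

Besides basic linkage theory \cite{PS}, we use the following case of a
theorem of Green \cite{Green}.

\begin{thm}[Green]\label{green}
Let $S$ be a standard graded polynomial ring over $\CC$. The complex
$$\wedge^{p+1}S_d\otimes S_{a-d}\to\wedge^pS_d\otimes S_a\to
\wedge^{p-1}S_d\otimes S_{a+d}$$
is exact whenever $a\geq p+d$.
\end{thm}

\section{Links and Ext modules}
Let $S=\CC[x_1,\dots,x_N]$, where $N=n+2$, and let $\mm$ be the
irrelevant ideal. Let $I$ be the ideal of an ACM subscheme $Z$ of
dimension $m\geq1$ and codimension $c$. We write
$$A=S/I,\qquad E^i=\Ext^i_S(A,A).$$
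Thus $\dim A=m+1$ and $N=m+1+c$. We abbreviate maximal Cohen--Macaulay
to MCM.

We first recall that links commute with specialization (see
\cite{PS,HU}).

\begin{lemma}\label{special}
Let $Q\to Q'$ be a homomorphism from a regular ring to a Cohen--Macaulay
ring. Let $\fb\subset Q$ be perfect of height $c$, and let
$\fa\subset\fb$ be generated by $c$ elements. If $\fa$ and $\fa Q'$ have
height $c$, then $\fb Q'$ is perfect of height $c$ or is the unit ideal,
and $(\fa:\fb)Q'=\fa Q':\fb Q'$.
\end{lemma}

\begin{proof}
We may assume that the map is local. A free resolution $L$ of $Q/\fb$ of
length $c$ stays acyclic over $Q'$, since its homology there is
supported in codimension at least $c$. Over either ring, the link is
generated by $\fa$ and the entries of the last component of a comparison
map from the Koszul complex of $\fa$ to $L$.
\end{proof}

The next two lemmas go back to unpublished work of Buchweitz and Ulrich
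\cite{BU} and to the thesis of Buchweitz \cite{Buchweitz}. We include
proofs.

\begin{lemma}\label{invariant}
For $j\leq m$, the graded module $\HH^j_\mm(E^i)$ depends only on the
linkage class of $Z$. It is zero if $Z$ is licci.
\end{lemma}

\begin{proof}
Let $\alpha$ link $I$ to $I'$. Put $B=S/(\alpha)$, $A'=S/I'$,
$K=I/(\alpha)$ and $K'=I'/(\alpha)$. These are MCM modules over $B$, and
$K=\Hom_B(A',B)$, $K'=\Hom_B(A,B)$.

For a $B$-module $M$, the Koszul complex gives
$\Ext^i_S(B,M)=V\otimes M$, where $V$ is a graded vector space of
dimension $\binom ci$. If $M$ is MCM, the dual of its resolution over
$S$ resolves $\Hom_B(M,B)$, up to a shift. Hence, naturally in $M$,
$$\Ext^i_S(M,B)\cong\Tor^S_{c-i}(\Ext^c_S(M,S),B)\cong V\otimes\Hom_B(M,B).$$
For the same reason $\Ext^i_S(K,K)\cong\Ext^i_S(A',A')$, with no shift.

Choose a short exact sequence of graded free resolutions
$0\to L_K\to L_B\to L_A\to0$ over $0\to K\to B\to A\to0$. Let
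$P\subset\End(L_B)$ be the subcomplex of maps which preserve $L_K$. There
are exact sequences
\begin{gather*}
0\to\Hom(L_B,L_K)\to P\to\End(L_A)\to0,\\
0\to\Hom(L_A,L_B)\to P\to\End(L_K)\to0.
\end{gather*}
The composites $V\otimes K\to\HH^i(P)\to V\otimes B$ and
$V\otimes K'\to\HH^i(P)\to V\otimes B$ are the inclusions. So the long
exact sequences break up into
\begin{gather*}
0\to V\otimes K\to\HH^i(P)\to\Ext^i_S(A,A)\to0,\\
0\to V\otimes K'\to\HH^i(P)\to\Ext^i_S(A',A')\to0.
\end{gather*}
Since $B/K$ and $B/K'$ are MCM, the two inclusions remain injective after
applying $\HH^{m+1}_\mm$. Hence so do the two maps into $\HH^i(P)$. For
$j\leq m$ it follows that $\HH^j_\mm$ of either Ext module is
$\HH^j_\mm(\HH^i(P))$. Finally, $E^i$ is free over $A$ when $Z$ is a
complete intersection.
\end{proof}

Let $\Lambda_j=\CC[t]/(t^j)$. A {\it lifting} of an ideal $\fb\subset Q$
to $\Lambda_j$ is an ideal of $Q\otimes\Lambda_j$ which reduces to $\fb$
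and whose quotient is flat over $\Lambda_j$.

\begin{lemma}\label{lift}
Let $\fb$ be a licci ideal in a regular local $\CC$-algebra $Q$. Every
lifting of $\fb$ to $\Lambda_j$ comes from a lifting to $\Lambda_{j+1}$.
\end{lemma}

\begin{proof}
This is clear for complete intersections. Suppose that $\alpha$ links
$\fb$ to an ideal $\fb'$ for which it is known. Given a lifting $\fb_j$,
lift $\alpha$ to $\alpha_j\subset\fb_j$. Let $A_j$ and $B_j$ be the
quotients by $\fb_j$ and $(\alpha_j)$. As $A_1$ is MCM over the
Gorenstein ring $B_1$, we have
$$\Ext^1_{B_j}(A_j,B_1)=\Ext^1_{B_1}(A_1,B_1)=0.$$
So $\Hom_{B_j}(A_j,B_j)$ is flat over $\Lambda_j$ and commutes with base
change. Therefore $\fb'_j=(\alpha_j):\fb_j$ is a lifting of $\fb'$, and
this construction is compatible with reduction modulo powers of $t$.
Linking back gives a lifting of $\fb$ which contains $\fb_j$, and hence
equals it. Now extend $\fb_j'$ to $\fb'_{j+1}$, lift $\alpha_j$ into
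$\fb'_{j+1}$, and link back.
\end{proof}

\section{The ideal of a pair}
Suppose from now on that $f\in I$. Define a homogeneous ideal
$J=J(I,f)$, containing $I$, by
$$J/I=\{\phi(f)\mid\phi\in\Hom_S(I,A)\}.$$
The cyclic module $S/J$ will play the part which the module
$\HH^2_*(X,{\mathcal E}nd(E))$ plays for a rank two bundle $E$ in
\cite{Helvetici,threefold}.

\begin{ex}
If $I=(a_1,\dots,a_c)$ and $f=\sum a_ib_i$, then
$J=(a_1,\dots,a_c,b_1,\dots,b_c)$.
\end{ex}

\begin{lemma}\label{derivation}
For every derivation $\theta$ of the ring $S$, not necessarily
$\CC$-linear, we have $\theta(f)\in J$. In particular $J$ contains the
partial derivatives of $f$, and $J\supset S_d$ if $X$ is very general.
\end{lemma}

\begin{proof}
By the Leibniz rule, $\theta$ induces an $S$-linear map $I\to A$.
Derivations of $\CC$ act on $S$ through the coefficients, and they take
arbitrary prescribed values on algebraically independent numbers.
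\end{proof}

\begin{lemma}\label{complex}
There is a complex of graded modules
$$C:\qquad 0\to E^c(-cd)\to\dots\to E^1(-d)\to E^0=A\to0$$
whose homology has finite length, with $\HH_0(C)=S/J$.
\end{lemma}

\begin{proof}
Let $(L,D)$ be the minimal free resolution of $A$, so that
$\bigoplus E^i$ is the cohomology algebra of $\End(L)$. Choose a homotopy
$h$, of internal degree $d$, with $Dh+hD=f$. The graded commutator
$\delta=[h,-]$ anticommutes with $[D,-]$, because $f$ is central. So it
induces a derivation $\delta:E^i\to E^{i-1}(d)$. The map $h^2$ commutes
with $D$, and it is a boundary since $\Ext^{-2}_S(A,A)=0$. Hence
$\delta^2=[h^2,-]$ is zero on cohomology. This defines $C$.

A cycle $u$ of degree one corresponds to the map $\phi:I\to A$ given by
$\phi(Dv)=u(v)$ for $v\in L_1$. Since $Dh(1)=f$, we get
$\delta(u)=u(h(1))=\phi(f)$ in $A$. So $\HH_0(C)=S/J$.

Differentiating $D^2=0$ shows that $\xi_l=\partial D/\partial x_l$ is a
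cycle. Differentiating $Dh+hD=f$ shows that
$\delta(\xi_l)=\partial f/\partial x_l$ in $E^0$. If $\delta(u)=0$, then
$\delta(\xi_lu)=(\partial f/\partial x_l)u$. Thus the partial derivatives
of $f$ kill the homology of $C$, which has finite length because $X$ is
smooth.
\end{proof}

Consider the following condition on $Z$ and $d$.
\begin{itemize}
\item[$(\ast)$] The ideal $I_\fp$ is licci for every homogeneous prime
$\fp\neq\mm$ containing $I$, and $\HH^j_\mm(E^i)_\nu=0$ for all $i$, all
$j\leq m$ and all $\nu\leq-d$.
\end{itemize}
Links localize, and if one of two linked ideals becomes the unit ideal,
the other becomes a complete intersection or the unit ideal. So by Lemma
\ref{invariant}, a licci subscheme satisfies $(\ast)$ for every $d$.

\begin{lemma}\label{socle}
Assume $(\ast)$. If $c\leq m$, then $J=S$. If $c=m+1$ and $J\neq S$, then
$S/J$ is non-zero in degree $c(d-2)$.
\end{lemma}

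\begin{proof}
By Lemma \ref{complex}, the local hypercohomology of $C$ in cohomological
degree zero is $S/J$. So $S/J$ is filtered by subquotients of the modules
$$\HH^i_\mm(E^i)(-id),\qquad 0\leq i\leq c.$$
Those with $i\leq m$ vanish in degree zero, by $(\ast)$ and because
$\HH^0_\mm(A)=0$. If $c\leq m$ this gives $1\in J$.

If $c=m+1$, then $N=2c$, and the edge map
$$S/J\to\HH^c_\mm(E^c)(-cd)$$
is injective in degree zero. Now $E^c=\Ext^c_S(A,S)=\omega_A(N)$. By
local duality the target is the graded dual of $A$, shifted so that its
one-dimensional socle is in degree $cd-N=c(d-2)$. If $J\neq S$, the image
is a non-zero submodule, and so it contains the socle.
\end{proof}

\begin{lemma}\label{extends}
Assume $(\ast)$. If $J=S$, then $Z$ extends.
\end{lemma}

\begin{proof}
There is a map $\phi:I\to A$ of degree $-d$ with $\phi(f)=1$. Give $t$
degree $d$. The elements $u+tv$, with $u\in I$ and $v\equiv\phi(u)$
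modulo $I$, form a homogeneous lifting of $I$ to $\Lambda_2$. It contains
$f+t$.

A homogeneous lifting to $\Lambda_j$ is resolved by a differential
$D+tD_1+\dots+t^{j-1}D_{j-1}$ on $L\otimes\Lambda_j$. The obstruction to
continuing it to $\Lambda_{j+1}$ is the class of the coefficient of $t^j$
in the square of this polynomial. This is an element of $E^2$ of degree
$-jd$, and its formation commutes with localization. By Lemma \ref{lift}
it vanishes at every homogeneous prime other than $\mm$. So it lies in
$\HH^0_\mm(E^2)_{-jd}$, which is zero by $(\ast)$.

In the limit we get a graded quotient $\widetilde A$ of $S[t]$, on which
$t$ is a non-zero divisor, with $\widetilde A/t\widetilde A=A$. It is
Cohen--Macaulay of dimension $m+2$. Since $t^2$ has degree greater than
$d$, we have $f+t=0$ in $\widetilde A$. Hence $\widetilde A=S/I_Y$ for an
ACM subscheme $Y$, and $I=I_Y+(f)$.
\end{proof}

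\section{Descending chains}
In this section $2m<n$. Put $k=c-m-1>0$ and $S'=S[w_1,\dots,w_k]$. This
is a standard graded polynomial ring in $2c$ variables, so a subscheme of
codimension $c$ has the middle dimension in a hypersurface of
$\operatorname{Proj}S'$. We shall reach this situation by a graded form
of the generic links of Huneke and Ulrich \cite{HU}. Squarefree initial
terms were used to study generic links in \cite{PT}.

\begin{lemma}\label{enlarge}
Suppose that $X$ is very general and that $Z\subset X$ has a descending
chain of degree $<d$. Then there are a licci ideal $I'\subset S'$ of
height $c$ and a form $f'\in I'$ of degree $d$ such that:
\begin{itemize}
\item $I'$ contains a regular sequence of $c$ forms of degree $<d$;
\item $f'$ defines a smooth hypersurface in $\PP^{2c-1}$;
\item the image of $f'$ in $S=S'/(w_1,\dots,w_k)$ defines a very general
hypersurface.
\end{itemize}
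\end{lemma}

\begin{proof}
Adjoin to $S$ variables $y_{ji}$, for $0\leq j\leq s+1$ and
$1\leq i\leq c$, and call the resulting ring $Q$. Grade it by
\begin{gather*}
\deg y_{0i}=\deg\alpha_{0i},\qquad\deg y_{s+1,i}=d-\deg\alpha_{si},\\
\deg y_{ji}=\deg\alpha_{ji}-\deg\alpha_{j-1,i}\quad(1\leq j\leq s).
\end{gather*}
By hypothesis these degrees are non-negative. We also use auxiliary
weights: $x_l$ has weight zero and $y_{ji}$ has weight $\rho_j$, where
$0<\rho_0\ll\rho_1\ll\dots\ll\rho_{s+1}$ are chosen successively. The
{\it initial form} of a polynomial is its part of highest weight. An
ideal and its ideal of initial forms have the same height, as one sees by
refining the weights to a monomial order.

Put $a_{0i}=\alpha_{0i}+y_{0i}$ and $\fb_0=(a_{01},\dots,a_{0c})$.
Suppose that we have built a homogeneous perfect ideal $\fb_{j-1}$ which
contains the $a_{j-1,i}$ and specializes to $I_{j-1}$ at $y=0$, using
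only variables $y_{li}$ with $l<j$. Lift $\alpha_{ji}$ to a homogeneous
$\beta_{ji}\in\fb_{j-1}$ in the same variables, and set
$$a_{ji}=\beta_{ji}+y_{ji}a_{j-1,i},\qquad
\fb_j=(a_{j1},\dots,a_{jc}):\fb_{j-1}.$$
The initial form of $a_{ji}$ is $y_{0i}y_{1i}\cdots y_{ji}$. So
$a_{j1},\dots,a_{jc}$ generate an ideal of height $c$. By \cite{PS} and
Lemma \ref{special}, $\fb_j$ is perfect of height $c$ and specializes to
$I_j$. Finally lift $f$ to a homogeneous $\widetilde f\in\fb_s$ not
involving the $y_{s+1,i}$, and put
$$F=\widetilde f+\sum_{i=1}^c y_{s+1,i}\,a_{si}\in\fb_s.$$

The initial form of $F$ is
$$F_0=\sum_{i=1}^c y_{0i}y_{1i}\cdots y_{s+1,i}.$$
This is a sum of $c$ squarefree monomials in disjoint sets of at least
two variables, so its partial derivatives generate an ideal of height
$2c$. Each non-zero partial derivative of $F_0$ is the initial form of
the corresponding derivative of $F$. Hence the singular locus $\Sigma$ of
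$\{F=0\}$ has codimension at least $2c$ in $\operatorname{Spec}Q$.

Let $\Psi$ be the affine space of graded homomorphisms $\psi:Q\to S'$.
All variables have non-negative degree, so the evaluation map
$$\Psi\times(\CC^{2c}\setminus0)\to\operatorname{Spec}Q$$
is linear and surjective on each $\Psi\times\{p\}$. In particular it is
smooth. The inverse image of $\Sigma$ has dimension at most $\dim\Psi$
and is stable under scaling of $p$. So it does not dominate $\Psi$. Away
from it, the pullback of $\{F=0\}$ is smooth. By generic smoothness,
$\psi(F)$ defines a smooth hypersurface for general $\psi$.

Now consider two more conditions on $\psi$. The first is that each
sequence $\psi(a_{j1}),\dots,\psi(a_{jc})$ be regular, which is an open
condition. The second is that the image of $\psi(F)$ in $S$ have
algebraically independent coefficients, which is a countable intersection
of open conditions. Both hold for the map $x_l\mapsto x_l$,
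$y_{ji}\mapsto0$. Since $\CC$ is uncountable, we may choose $\psi$
satisfying both, with $f'=\psi(F)$ smooth.

By Lemma \ref{special}, each $\psi(\fb_j)S'$ is the link of the preceding
one. These ideals are proper: multiplicities add up under a link, so they
have the same multiplicities as the $I_j$. Thus $I'=\psi(\fb_s)S'$ is
licci. It contains $f'$ and the forms $\psi(a_{si})$.
\end{proof}

The next lemma uses Theorem \ref{green} in the manner of the
infinitesimal arguments in \cite{Green,Nori}.

\begin{lemma}\label{bound}
Let $W\subset S'_d$ be a subspace which generates an ideal of finite
colength and maps onto $S_d$. Then $S'/(W)$ vanishes in all degrees
$\geq(k+1)d$.
\end{lemma}

\begin{proof}
Let $T$ be the Koszul complex of a basis of $W$ over $S'$, and put
$T_i=T/(w_1,\dots,w_i)T$. All these complexes have homology of finite
length. Let $\sigma_i$ be the top degree of $\HH_i(T_i)$. The exact
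sequence
$$\HH_{i+1}(T_{i+1})\to\HH_i(T_i)(-1)
\xrightarrow{\ w_{i+1}\ }\HH_i(T_i)$$
gives $\sigma_{i+1}\geq\sigma_i+1$. So $\sigma_k\geq\sigma_0+k$.

The complex $T_k$ is the tensor product of the Koszul complex of $S_d$
over $S$ with an exterior algebra, on generators of degree $d$, with zero
differential. By Theorem \ref{green}, the $p$-th homology of the first
factor lies in degrees less than $(p+1)d+p$. Hence
$$\sigma_k<\max_{p\leq k}\,\{(p+1)d+p+(k-p)d\}=(k+1)d+k,$$
and $\sigma_0<(k+1)d$.
\end{proof}

\section{Proof of main theorem}
Let $Z\subset X$ be licci, so that $(\ast)$ holds. We treat the three
ranges of dimensions in turn.

\subsection*{Case $2m>n$}
Here $c\leq m$. So $J=S$ by Lemma \ref{socle}, and $Z$ extends by Lemma
\ref{extends}.

\subsection*{Case $2m=n$}
Here $c=m+1$, and the inequality $md\geq2c$ says that $c(d-2)\geq d$. By
Lemma \ref{derivation}, $S/J$ vanishes in all degrees $\geq d$. So again
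$J=S$ by Lemma \ref{socle}, and $Z$ extends.

\subsection*{Case $2m<n$}
Suppose that $Z$ has a descending chain of degree $<d$. Take $I'$ and
$f'$ as in Lemma \ref{enlarge}, and let $J'=J(I',f')\subset S'$. If
$J'=S'$, then Lemma \ref{extends} gives $I'=I_Y+(f')$ with $I_Y$ of
height $c-1$. The forms of degree $<d$ in $I'$ would then lie in $I_Y$,
although they include a regular sequence of length $c$. So $J'\neq S'$,
and by Lemma \ref{socle}, $S'/J'$ is non-zero in degree $c(d-2)$.

Let $W=J'_d$. By Lemma \ref{derivation}, $W$ contains the linear
multiples of the partial derivatives of $f'$, so it generates an ideal of
finite colength. It also contains $\theta(f')$ for every derivation
$\theta$ of $\CC$. Since the image of $f'$ in $S$ has algebraically
independent coefficients, $W$ maps onto $S_d$. Lemma \ref{bound} now
gives
$$c(d-2)<(k+1)d=(c-m)d.$$
This says that $md<2c$, contrary to the hypothesis. The Main Theorem is
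proved.

\subsection*{Proof of Theorem \ref{classes}}
For $Z_0$, the sheaves associated to the $E^i$ are the exterior powers of
the normal bundle. So $\HH^j_\mm(E^i)$ has finite length for $j\leq m$.
Choose $d_0$ such that all these modules vanish in degrees $\leq-d_0$.
Every $Z$ in the linkage class of $Z_0$ is locally licci, and by Lemma
\ref{invariant} it satisfies $(\ast)$ for $d\geq d_0$. The first two
cases above used nothing else about $Z$.

\subsection*{Proof of Corollary \ref{curves}}
The $i$-th form of a minimal link has as its degree the least $\nu$ for
which the forms of degree $\leq\nu$ in $I$ generate an ideal of height
$\geq i$. So the degrees do not increase along a sequence of minimal
links. Let $e$ be the height of the ideal generated by the forms of
degree $<d$ in $I$. If $e=3$, then $Z$ has a descending chain of degree
$<d$, which contradicts (3). So $e\leq2$.

Let $\gamma_1,\dots,\gamma_e$ be the first $e$ forms of a minimal link.
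We claim that $f$ is a non-zero divisor modulo them. For $e\leq1$ this
holds because $f$ is irreducible. For $e=2$, suppose that $f$ lies in a
minimal prime $\fp$ of $(\gamma_1,\gamma_2)$. The ring $S/(f)$ is
factorial by the Grothendieck--Lefschetz theorem, so $\fp=(f,g)$ for some
form $g$. For reasons of degree, $g$ divides both $\gamma_1$ and
$\gamma_2$, which is impossible.

By prime avoidance, $\gamma_1,\dots,\gamma_e,f$ can be completed to a
regular sequence of length three in $I$ with the least possible degrees.
If $Z$ is a complete intersection, this sequence generates $I$, and $Z$
extends. Otherwise it links $Z$ to another curve on $X$ which satisfies
the hypothesis, and we repeat the argument. The process ends at a
complete intersection.

It remains to see that extension passes through such a link. Suppose that
$(f,g_1,g_2)$ links $I$ to $I_Y+(f)$, where $Y$ is an ACM surface. After
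changing the $g_i$ by multiples of $f$, we may assume that $g_i\in I_Y$.
The ideal $\fb=(g_1,g_2):I_Y$ is perfect of height two, and Lemma
\ref{special}, applied to $S\to S/(f)$, gives $I=\fb+(f)$. Hence $Z$
extends.

\end{document}
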